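\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Minimally tough co-chordal graphs and quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify all minimally tough graphs whose complement is chordal. This proves a conjecture of Gollin, Milani\v{c} and Ogrin.
\end{abstract}
\maketitle

\section*{Introduction}
A classical measure of how well a graph holds together is its toughness, introduced by Chv\'atal \cite{C} in connection with Hamiltonian cycles. Write $c(G)$ for the number of components of a finite simple graph $G$. If $G$ is not complete, then its \emph{toughness} is
\[
\tau(G)=\min\Big\{\frac{|S|}{c(G-S)} : S\subset V(G),\ c(G-S)\geq 2\Big\}.
\]
An edge $e$ is \emph{critical} if $\tau(G-e)<\tau(G)$. We call $G$ \emph{minimally tough} if it is connected, not complete, and all its edges are critical.

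Kriesell conjectured that a minimally tough graph of toughness $1$ has a vertex of degree $2$, see \cite{KSV}. The generalized Kriesell conjecture of Katona and Varga \cite{KV} asks for a vertex of degree $\lceil 2\tau(G)\rceil$ in every minimally tough graph $G$. They verified it for split graphs by listing the minimally tough ones. On the other hand, Zheng and Sun \cite{ZS} showed that it fails for $2K_2$-free graphs, that is, for graphs whose complement has no induced $4$-cycle. Between these two classes lie the \emph{co-chordal} graphs, whose complement has no induced cycle of length $\geq 4$. By Fr\"oberg's theorem \cite{F} they are the graphs whose edge ideal has a linear resolution.

Recently, Gollin, Milani\v{c} and Ogrin \cite[Theorems 1.3 and 1.4]{GMO} classified the minimally tough co-chordal graphs under either of two additional hypotheses: that the complement has diameter at least $3$, or that the graph has no induced net. Let $S_{d_1,\ldots,d_h}$ be the graph obtained from the complete graph $K_h$ by attaching $d_i$ pendant vertices to its $i$th vertex. Thus the net is $S_{1,1,1}$. For the remaining case, in which the complement has diameter $2$, they conjectured that the minimally tough graphs are exactly the graphs $S_{d,d,d}$ \cite[Conjecture 8.2]{GMO}. Our aim is to prove this conjecture. The argument treats all co-chordal graphs together and does not depend on the earlier classifications. As in \cite{GMO}, we work with simplicial vertices of the complement. The new point is to use the inequalities coming from all pairs of ends of a clique tree simultaneously.

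In Section 1 we collect three properties of the independence complex of a co-chordal graph. They follow from Dirac's theorem, which says that this complex is a quasi-tree. Section 2 contains the basic Lemma \ref{key}, which describes what it means for an edge between two free vertices of this complex to be critical.

In Section 3 we use this lemma to show that a minimally tough co-chordal graph of toughness at least $1$ has independence number $2$, and we determine these graphs. Toughness less than $1$ is treated in Section 4, where the classification is stated as Theorem \ref{main}. As a consequence, the generalized Kriesell conjecture holds for all co-chordal graphs.

\section{Independence complexes and terminal facets}
Throughout, $G$ is a connected graph which is not complete, $V$ is its vertex set, $n=|V|$, and $t=\tau(G)$. In particular $t>0$. For an independent set $J$ we write $N(J)$ for the set of vertices having a neighbor in $J$.

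The independent sets of $G$ form a simplicial complex $\Delta$, the \emph{independence complex} of $G$. By a \emph{facet} we always mean a facet of $\Delta$, that is, a maximal independent set. Since $G$ has an edge, there are at least two facets. A vertex $u$ is \emph{free} if it lies in only one facet $P$. Every nonneighbor of $u$ shares a facet with $u$, so in this case
\begin{equation}\label{free}
N(u)=V\setminus P.
\end{equation}
In particular, free vertices of distinct facets are adjacent.

A simplicial complex is a \emph{quasi-tree} if its facets can be ordered as $F_1,\ldots,F_m$ in such a way that for each $i>1$ there is an index $b(i)<i$ with $F_i\cap F_j\subset F_{b(i)}$ for all $j<i$. Connectedness is not required. We use Dirac's theorem \cite{D} in the form given in \cite[Lemma 3.1]{HHZ}: the complex of cliques of a graph is a quasi-tree if and only if the graph is chordal. Thus $\Delta$ is a quasi-tree if $G$ is co-chordal.

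The following lemma is well known. The tree in it is a clique tree of the complement of $G$, see \cite{G}. It appears as a relation tree in \cite[Section 2]{HHZ}.

\begin{Lemma}\label{tree}
Let $G$ be co-chordal. Then there is a tree $T$, whose vertices are the facets, such that $P\cap Q\subset R$ whenever $R$ lies on the path of $T$ from $P$ to $Q$.
\end{Lemma}

\begin{proof}
Join $F_i$ to $F_{b(i)}$ for each $i>1$. We prove the assertion for the subtree on $F_1,\ldots,F_i$ by induction on $i$. For $j<i$, the path from $F_i$ to $F_j$ consists of $F_i$ followed by the path from $F_{b(i)}$ to $F_j$. Since $F_i\cap F_j\subset F_{b(i)}\cap F_j$, the induction hypothesis applies.
\end{proof}

For a co-chordal graph $G$ we fix such a tree $T$. A facet is called \emph{terminal} if it has degree $1$ in $T$. There are at least two terminal facets.

\begin{Lemma}\label{terminal}
Let $G$ be co-chordal. Then
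\begin{enumerate}
\item[(a)] every terminal facet contains a free vertex;
\item[(b)] for every facet $F$ and every vertex $w\notin F$, there is a terminal facet $P\neq F$ such that $w$ has no neighbor in $F\cap P$;
\item[(c)] no vertex lies in all terminal facets.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $Q$ be terminal, and let $Q'$ be its neighbor in $T$. The path from $Q$ to any other facet contains $Q'$. Hence, by Lemma \ref{tree}, every vertex of the nonempty set $Q\setminus Q'$ is free.

(b) Choose a facet $R$ containing $w$. Then $R\neq F$, and the path from $F$ to $R$ can be continued until it ends in a terminal facet $P\neq F$. By Lemma \ref{tree}, the independent set $R$ contains $F\cap P$ as well as $w$.

(c) Suppose that $x$ lies in all terminal facets, and let $F$ be one of them. By (b), no vertex outside $F$ is adjacent to $x$. Thus $x$ is isolated, which is impossible.
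\end{proof}

\section{Critical edges between free vertices}
The results of this section hold whether or not $G$ is co-chordal. Let $J$ be a nonempty independent set which is not a facet. The vertices of $J$ are isolated in $G-N(J)$, and this graph has at least one further vertex. Therefore
\begin{equation}\label{hall}
|N(J)|\geq t(|J|+1).
\end{equation}
In particular, a vertex which has a nonneighbor has degree at least $2t$. Similarly, let $\alpha\geq 2$ be the largest size of an independent set. Deleting the complement of such a set gives
\begin{equation}\label{alpha}
n\geq (t+1)\alpha.
\end{equation}

We need the following standard fact, see \cite{KV} or \cite{DFKMV}. We include its short proof.

\begin{Lemma}\label{witness}
Let $e=uv$ be a critical edge. Then there is a set $S_0\subset V\setminus\{u,v\}$ such that $e$ is a bridge of $G-S_0$ and $|S_0|<t\,(c(G-S_0)+1)$.
\end{Lemma}

\begin{proof}
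Choose $S_0$ such that $c=c(G-e-S_0)$ satisfies $c\geq 2$ and $|S_0|<tc$. Since $\tau(G)=t$, we cannot have $c(G-S_0)=c$. Hence $e$ is a bridge of $G-S_0$, and $c=c(G-S_0)+1$.
\end{proof}

If both ends of $e$ are free, the graph $G-S_0$ can be described completely.

\begin{Lemma}\label{key}
Let $P$ and $Q$ be distinct facets with free vertices $u\in P$ and $v\in Q$, and suppose that $uv$ is critical. Set $J=P\cap Q$ and $k=|J|$. Then there are sets
\[
A\subset Q\setminus(J\cup\{v\})\quad\text{and}\quad B\subset P\setminus(J\cup\{u\})
\]
such that, with $S=V\setminus(J\cup A\cup B\cup\{u,v\})$, the following hold:
\begin{enumerate}
\item[(a)] the edges of $G-S$ are $uv$, the edges $ua$ with $a\in A$, and the edges $vb$ with $b\in B$;
\item[(b)] $|S|<t(k+2)$;
\item[(c)] $t(|A|-1)<1$ and $t(|B|-1)<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $S_0$ as in Lemma \ref{witness}, and let $U=V\setminus S_0$. By (\ref{free}), a vertex outside $P\cup Q$ forms a triangle with $u$ and $v$. Since $uv$ is a bridge of $G-S_0$, it follows that $U\subset P\cup Q$. Set
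\[
A=(U\cap Q)\setminus(J\cup\{v\}),\qquad B=(U\cap P)\setminus(J\cup\{u\}).
\]
Then $S=S_0\setminus J$.

(a) By (\ref{free}), the vertex $u$ is adjacent to all of $A$, and $v$ is adjacent to all of $B$. Since $P$ and $Q$ are independent, any further edge of $G-S$ joins some $a\in A$ to some $b\in B$. But then $u,a,b,v$ would be a cycle of $G-S_0$ through the bridge $uv$.

(b) By (a) we have $c(G-S_0)=|U\cap J|+1\leq k+1$. Hence $|S|\leq|S_0|<t(k+2)$.

(c) By symmetry it suffices to treat $A$, and we may assume that $A\neq\emptyset$. By (a), the graph $G-(S\cup\{u\})$ has $k+|A|+1\geq 2$ components. Therefore
\[
t(k+|A|+1)\leq |S|+1<t(k+2)+1,
\]
which is the assertion.
\end{proof}

Since $n=|S|+k+2+|A|+|B|$, statement (b) may also be written as
\begin{equation}\label{count}
n<(t+1)(k+2)+|A|+|B|.
\end{equation}

\section{Co-chordal graphs of toughness at least 1}
If $t\geq 1$, then Lemma \ref{key} forces any two terminal facets to be almost equal. We first show that this leaves no room for large independent sets.

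\begin{Proposition}\label{two}
Let $G$ be co-chordal with $t\geq 1$, and suppose that every edge joining two free vertices is critical. Then $\alpha=2$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{key} to two distinct terminal facets $P$ and $Q$. This is possible by Lemma \ref{terminal}(a). Since $t\geq 1$, Lemma \ref{key}(c) gives $|A|\leq 1$ and $|B|\leq 1$. Thus $|A|+|B|\leq t+1$, and (\ref{count}) yields $n<(t+1)(k+3)$. Comparing this with (\ref{alpha}) we obtain
\begin{equation}\label{overlap}
|P\cap Q|\geq\alpha-2.
\end{equation}

Suppose that $\alpha\geq 3$. Fix a terminal facet $Q$ and a free vertex $v\in Q$, and set $X=Q\setminus\{v\}$. Then $|X|\leq\alpha-1$, and $P\cap Q\subset X$ for every other terminal facet $P$. By (\ref{overlap}), the set $X$ is not empty, and each such $P$ misses at most one vertex of $X$. By Lemma \ref{terminal}(c), some terminal facet $P_0$ does not contain $X$. It follows that
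\[
|X|=\alpha-1\quad\text{and}\quad |P_0\cap Q|=\alpha-2.
\]

By Lemma \ref{terminal}(b), applied with $F=Q$, every vertex outside $Q$ has at most one neighbor in $X$. Hence the sets $N(x)$ with $x\in X$ are pairwise disjoint. No $x\in X$ is adjacent to $v$, so each of these sets has at least $2t$ elements. Thus
\begin{equation}\label{lower}
|N(X)|\geq 2t(\alpha-1).
\end{equation}

Now let $J,A,B,S$ be given by Lemma \ref{key} for $P_0$, $Q$, a free vertex $u\in P_0$, and $v$. Then $|S|<t\alpha$, and $X=J\cup\{x\}$ for a single vertex $x$. We claim that $|N(X)|\leq|S|+1$. If $A=\{x\}$, then $N(X)\subset S\cup\{u\}$ by Lemma \ref{key}(a). If $A=\emptyset$, then $x\in S$ and
\[
N(X)\subset V\setminus Q= (S\setminus\{x\})\cup B\cup\{u\}.
\]
Since $|B|\leq 1$, the claim holds in both cases.

Together with (\ref{lower}) this gives $2t(\alpha-1)<t\alpha+1$, that is, $t(\alpha-2)<1$. This contradicts $t\geq 1$ and $\alpha\geq 3$.
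\end{proof}

When $\alpha=2$, the toughness is easy to compute.

\begin{Lemma}\label{girth}
Suppose that the complement $H$ of $G$ has no cycle of length $3$ or $4$, and let $d$ be the maximum degree of $H$. Then $2t=n-1-d$.
\end{Lemma}

\begin{proof}
Suppose that $G-S$ is disconnected. Since $H$ has no triangle, $G-S$ has exactly two components. Since $H$ has no $4$-cycle, one of them is a single vertex $x$. Thus $S\supset N(x)$, and $|S|\geq n-1-d$. Equality holds for $S=N(x)$, where $x$ is a vertex of degree $d\geq 1$ in $H$.
\end{proof}

Let $M_n$ denote the graph obtained from $K_n$ by deleting $\lfloor n/2\rfloor$ pairwise disjoint edges. In \cite{GMO} this is the Tur\'an graph $T_{n,\lceil n/2\rceil}$.

\begin{Theorem}\label{large}
Let $G$ be co-chordal with $t\geq 1$, and suppose that every edge joining two free vertices is critical. Then $G=M_n$ with $n\geq 4$.
\end{Theorem}

\begin{proof}
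By Proposition \ref{two}, the complement $H$ of $G$ has no triangle. Since $H$ is chordal, it is a forest. The facets are the edges and the isolated vertices of $H$, and the free vertices are those of degree at most $1$ in $H$. Let $d\geq 1$ be the maximum degree of $H$. Suppose that $u$ and $v$ are free vertices whose facets are disjoint. Then (\ref{count}) with $k=0$ and Lemma \ref{girth} give
\begin{equation}\label{forest}
|A|+|B|\geq d.
\end{equation}
Here $A$ consists of at most the neighbor of $v$ in $H$, and $B$ of at most the neighbor of $u$ in $H$. If both sets are nonempty, then their two elements are adjacent in $H$, by Lemma \ref{key}(a).

Suppose that $H$ is connected. It is not a star, because $G$ has no isolated vertex. Hence $d\geq 2$, and the ends $u,v$ of a longest path of $H$ are free vertices with disjoint facets. By (\ref{forest}) we get $d=2$ and $|A|=|B|=1$. Thus $H$ is a path on four vertices. Then $t=1/2$ by Lemma \ref{girth}, a contradiction.

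Therefore $H$ is disconnected. Choose free vertices $u$ and $v$ in different components of $H$. Then $A$ or $B$ is empty, and (\ref{forest}) gives $d=1$. Moreover, $H$ has at most one isolated vertex, since two of them would give $A=B=\emptyset$. Hence $G=M_n$, and $n-2=2t\geq 2$.
\end{proof}

\section{The classification of minimally tough co-chordal graphs}
It remains to consider the case $t<1$. We distinguish whether or not the terminal facets intersect pairwise. The first alternative produces the graphs predicted in \cite{GMO}.

\begin{Proposition}\label{meeting}
Let $G$ be co-chordal with $t<1$, and suppose that every edge joining two free vertices is critical. If any two terminal facets intersect, then $G=S_{d,d,d}$ for some $d\geq 1$.
\end{Proposition}

\begin{proof}
Let $Q_1,\ldots,Q_h$ be the terminal facets, and choose a free vertex $v_i\in Q_i$ for each $i$. By Lemma \ref{terminal}(c) we have $h\geq 3$. For $i\neq j$ set $J_{ij}=Q_i\cap Q_j$, and apply Lemma \ref{key} to the edge $v_iv_j$. We have
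\[
N(J_{ij})\subset V\setminus(Q_i\cup Q_j)\subset S.
\]
The set $J_{ij}$ is nonempty and is not a facet. Hence (\ref{hall}) and Lemma \ref{key}(b) give
\[
|S|<t(|J_{ij}|+2)\leq |N(J_{ij})|+t<|N(J_{ij})|+1.
\]
It follows that
\begin{equation}\label{equal}
N(J_{ij})=V\setminus(Q_i\cup Q_j)=S.
\end{equation}
By Lemma \ref{key}(a), the set $(Q_i\cup Q_j)\setminus\{v_i,v_j\}$ is therefore independent. As this holds for all $i\neq j$, the set
\[
F=\bigcup_{i=1}^h\,(Q_i\setminus\{v_i\})
\]
is independent. It contains every $J_{ij}$ and none of the $v_i$.

Let $D_i=F\setminus Q_i$. By (\ref{free}) this is the set of neighbors of $v_i$ in $F$. We show that $D_1,\ldots,D_h$ partition $F$ into nonempty sets. They cover $F$ by Lemma \ref{terminal}(c). For $i\neq j$, equation (\ref{equal}) gives $D_i\cap D_j\subset F\cap N(J_{ij})=\emptyset$. Finally, given $l$, choose distinct indices $i,j\neq l$. Then $v_l\in N(J_{ij})$ by (\ref{equal}), so that $D_l\neq\emptyset$.

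Next we show that $V=F\cup\{v_1,\ldots,v_h\}$. Suppose that $w$ is a further vertex. Then $w$ lies in no $Q_i$, and by (\ref{equal}) it has a neighbor in every $J_{ij}$. Let $F^*$ be a facet containing $F$. Then $w\notin F^*$. By Lemma \ref{terminal}(b), there is an index $i$ such that $w$ has no neighbor in $F^*\cap Q_i$. This set contains $J_{ij}$ for every $j\neq i$, a contradiction.

The vertices $v_i$ are pairwise adjacent. Hence $G=S_{d_1,\ldots,d_h}$ with $d_i=|D_i|\geq 1$. Let $d=\max_i d_i$. Deleting a vertex $v_i$ with $d_i=d$ leaves $d+1$ components, so $t\leq 1/(d+1)$. The set $S$ in (\ref{equal}) consists of the $h-2$ vertices $v_l$ with $l\neq i,j$, and $J_{ij}$ is the union of the corresponding sets $D_l$. Thus Lemma \ref{key}(b) yields
\[
(h-2)(d+1)<2+\sum_{l\neq i,j}d_l\leq 2+(h-2)d.
\]
This forces $h=3$. The first inequality then says that $d+1<d_l+2$ for each $l$, and so $d_1=d_2=d_3=d$.
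\end{proof}

In the second alternative $G$ has a dominating edge, so this case is also covered by \cite[Theorem 1.3]{GMO}. Lemma \ref{key} gives a short direct proof.

\begin{Proposition}\label{disjoint}
Let $G$ be a minimally tough co-chordal graph with $t<1$. If two terminal facets are disjoint, then $G$ is a star, a double star $S_{a,b}$, or $K_{2,3}$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{key} to disjoint terminal facets $P$ and $Q$. Then $k=0$ and $|S|<2t<2$. If $S=\emptyset$, then $G$ is a star or a double star by Lemma \ref{key}(a).

Suppose that $S=\{w\}$. Then $t>1/2$, so $G$ has no cut vertex and all degrees are at least $2$. Hence $w$ is adjacent to every vertex of $A\cup B$, and also to $v$ if $B=\emptyset$. Since $P\cap Q=\emptyset$, it follows from (\ref{free}) that $w$ is adjacent to at least one of $u$ and $v$.

By symmetry and Lemma \ref{key}(c), we may assume that $|B|\leq|A|\leq 2$. If $A=\emptyset$, then $G$ is a triangle, which is excluded. If $|A|=1$, then $G$ has a Hamiltonian cycle, of length $4$ or $5$, and so $t\geq 1$. Thus $|A|=2$. Now $G-\{u,w\}$ has three components, whence $t\leq 2/3$.

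We define a spanning subgraph $G_0$ of $G$. If $B=\emptyset$, let $G_0$ be the complete bipartite graph with parts $\{u,w\}$ and $A\cup\{v\}$. If $B\neq\emptyset$, let $G_0$ be obtained from $G$ by deleting those of the edges $wu$, $wv$ which are present. In this case $G_0$ is a $5$-cycle with one or two vertices duplicated, and $G_0\neq G$.

We claim that $\tau(G_0)\geq 2/3$. The graph $G_0$ is $2$-connected and has at most $7$ vertices. Deleting three or more vertices leaves at most four components. So it suffices to check that deleting two vertices leaves at most three components. This is clear if $B=\emptyset$, since then $n=5$. If $|B|=1$, then $G_0$ has $7$ edges and maximum degree $3$, so at least one edge remains on the other four vertices. If $|B|=2$, then $G_0$ has $9$ edges and its two largest degrees are $4$ and $3$, so at least two edges remain on the other five vertices. This proves the claim.

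Thus $\tau(G_0)\geq t$. Since $G$ is minimally tough, we get $G=G_0$. Therefore $B=\emptyset$ and $G=K_{2,3}$.
\end{proof}

We now come to the main result.

\begin{Theorem}\label{main}
A graph is co-chordal and minimally tough if and only if it is one of the following:
\begin{enumerate}
\item[(a)] a star $K_{1,r}$ with $r\geq 2$, or a double star $S_{a,b}$ with $a,b\geq 1$;
\item[(b)] $S_{d,d,d}$ with $d\geq 1$;
\item[(c)] $K_{2,3}$;
\item[(d)] $M_n$ with $n\geq 4$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Necessity follows from Theorem \ref{large} and Propositions \ref{meeting} and \ref{disjoint}.

Conversely, the graphs in (a) and (b) are split graphs, and the complements of those in (c) and (d) are disjoint unions of complete graphs. Hence all of them are co-chordal. We check that every edge is critical. In (a) every edge is a bridge.

In (b), a set which disconnects the graph contains $j\geq 1$ vertices of the triangle and leaves at most $jd+1\leq j(d+1)$ components. Deleting one vertex of the triangle leaves $d+1$ components. So the toughness is $1/(d+1)$. The pendant edges are bridges. If an edge of the triangle is removed, then deleting the opposite vertex leaves $d+2$ components.

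The toughness $t$ equals $2/3$ in (c), and it equals $(n-2)/2$ in (d) by Lemma \ref{girth}. In both cases every edge $e$ has an end of degree $\lceil 2t\rceil$. In $G-e$ this vertex has a nonneighbor and degree less than $2t$. Hence $\tau(G-e)<t$.
\end{proof}

The first statement below is the conjecture of Gollin, Milani\v{c} and Ogrin. The second is the generalized Kriesell conjecture for co-chordal graphs.

\begin{Corollary}
Let $G$ be a connected co-chordal graph which is not complete.
\begin{enumerate}
\item[(a)] If the complement of $G$ has diameter $2$, then $G$ is minimally tough if and only if $G=S_{d,d,d}$ for some $d\geq 1$.
\item[(b)] If $G$ is minimally tough, then its minimum degree is $\lceil 2\tau(G)\rceil$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The stars, $K_{2,3}$ and the graphs $M_n$ have disconnected complements. In the complement of a double star, the two centers are nonadjacent and have no common neighbor. Now apply Theorem \ref{main}.

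(b) The graphs in Theorem \ref{main}(a) and (b) have minimum degree $1$ and toughness at most $1/2$. The graph $K_{2,3}$ has minimum degree $2$ and toughness $2/3$. The graph $M_n$ has minimum degree $n-2$ and toughness $(n-2)/2$.
\end{proof}

Finally, Theorem \ref{main} fails if only short induced cycles are excluded from the complement. Indeed, let $G$ be the complement of a cycle of length $n\geq 5$. By Lemma \ref{girth} it is regular of degree $2\tau(G)$, so it is minimally tough by the last argument in the proof of Theorem \ref{main}. The wider problem of describing all minimally tough weakly chordal graphs \cite[Problem 8.1]{GMO} is not settled here. Theorem \ref{main} solves it for the $2K_2$-free ones, since these are precisely the co-chordal graphs.

\end{document}
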